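\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\allowdisplaybreaks

\title{Tight Robust Coresets for Clustering\\ in Bounded VC and Doubling Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
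\maketitle

\begin{abstract}
We determine, up to a constant factor, the size of coresets for $(k,z)$-clustering with $m$ outliers in metric spaces of VC or doubling dimension $d$. For every constant $z\ge1$ it is
\[
\Theta\big(m+Q+\min\{km,\;kd\eps^{-z}\log(1/\eps)\}\big),
\]
where $Q$ is the optimal size without outliers, which we also determine up to a constant factor. The upper bounds hold for all $d$, and the lower bounds for $d\gtrsim\log(1/\eps)$. This improves the bound $O(m)+\tilde O(kd\eps^{-2z})$ of Huang, Jiang, Li and Wu (ICALP 2026), and shows that size $\tilde O(m+Q)$ is attainable exactly when $z\le2$. For $k$-medians the optimal size is $\Theta(m+kd\eps^{-2})$ in doubling metrics, while in the VC case two logarithmic factors are necessary and sufficient. For $k$-means in the VC case it is $\Theta(m)+\tilde\Theta(\min\{k^{4/3}d\eps^{-2},kd\eps^{-3}\})$.
\end{abstract}

\tableofcontents

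\section{Introduction}

Fix a metric space $(M,\dist)$, a dataset $X$ of $n$ points in it, and a constant $z\ge1$. For a set $C$ of at most $k$ centers, put
\[
\cost(X,C)=\sum_{x\in X}\dist^z(x,C),\qquad
\cost^{(m)}(X,C)=\min_{L\subseteq X,\ |L|\le m}\cost(X\setminus L,C).
\]
Minimizing $\cost^{(m)}(X,C)$ is the \emph{robust $(k,z)$-clustering} problem~\cite{CKMN01}. It is called robust $k$-medians for $z=1$ and robust $k$-means for $z=2$, and the case $m=0$ is called \emph{vanilla}. A robust coreset is a weighted subset of $X$ that preserves the cost within a factor $1\pm\eps$, for all $C$ and all numbers of outliers up to $m$.

Vanilla coresets are known up to logarithmic factors in several settings. In doubling dimension $d$, the optimal size is $\tilde\Theta(kd\eps^{-2})$ for $z\le2$~\cite{CSS21,CLSS22} and $\tilde\Theta(kd\min\{k^{1-2/z}\eps^{-2},\eps^{-z}\})$ for $z>2$~\cite{HHLX26}. When the balls have VC dimension $d$, size $\tilde O(kd\eps^{-z-1})$ suffices~\cite{CDRSS25}, which matches the lower bound $\Omega(kd\eps^{-2})$ of~\cite{CLSS22} only for $z=1$.

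Robust coresets of size $O(m)+\mathrm{poly}(k/\eps)$ were first obtained in Euclidean space~\cite{HJLW23}, together with a lower bound of $\Omega(m)$. After improvements in~\cite{HLLW25,JL25}, Huang, Jiang, Li and Wu~\cite{HJLW26} reached $O(m)+\tilde O(kd\eps^{-2z})$ in VC and doubling dimension $d$. They asked whether the exponent $2z$ can be lowered so as to obtain $m$ plus the vanilla size for every $z$. P.~Huang, Li and Wu~\cite{HLW26} recently settled the Euclidean problem up to logarithmic factors, and found that outliers cost more than an additive $m$ there. The following question remained.

\begin{quote}
\emph{How large must a robust coreset be in VC or doubling dimension $d$, as a function of $k$, $m$, $d$ and $\eps$?}
\end{quote}

We answer it for every $z$, with no logarithmic gap, when $d\gtrsim\log(1/\eps)$.

\subsection{Our results}

Logarithms are to base $2$, and implicit constants depend only on $z$. The notation $\tilde O$ also hides powers of $\log(2kd/\eps)$. Define
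\begin{align*}
Q_{\VC}&=\frac{kd\log(2k)}{\eps^2}\,R_{\VC}^{z-1}\log(2R_{\VC}), &
R_{\VC}&=\min\Big\{\frac1\eps,\Big(\frac{k}{\log 2k}\Big)^{\frac1{z+1}}\Big\},\\
Q_{\DD}&=\frac{kd}{\eps^2}\big(1+R_{\DD}^{z-2}\log(2R_{\DD})\big), &
R_{\DD}&=\min\Big\{\frac1\eps,\;k^{\frac1z}\Big\},
\end{align*}
and $T=kd\eps^{-z}\log(1/\eps)$.

\begin{theorem}[VC dimension]\label{thm:vc}
Let $k,d\ge1$ and $m\ge0$ be integers and let $0<\eps\le1/2$.
\begin{enumerate}[label=(\roman*),nosep]
\item Every dataset in a metric space of VC dimension at most $d$ has an $(\eps,m)$-robust coreset of size $O(m+Q_{\VC}+\min\{km,T\})$. Given a constant-factor approximate solution, one can be computed in $O(nk)$ time with probability at least $0.9$.
\item If $\eps\le10^{-6}$ and $d\ge c_z\log(1/\eps)$, where $c_z$ depends only on $z$, then some such dataset requires size $\Omega(m+Q_{\VC}+\min\{km,T\})$.
\end{enumerate}
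\end{theorem}

\begin{theorem}[Doubling dimension]\label{thm:dbl}
Both parts of Theorem~\ref{thm:vc} hold for metric spaces of doubling dimension at most $d$, with $Q_{\DD}$ in place of $Q_{\VC}$.
\end{theorem}

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Metric space & Exponent & Optimal size (this paper)\\ \hline
 & $z=1$ & $\Theta\big(m+kd\eps^{-2}\log(2k)\log\min\{2k,1/\eps\}\big)$\\
VC & $1<z\le2$ & $\Theta(m)+\tilde\Theta\big(kd\min\{k^{\frac{z-1}{z+1}}\eps^{-2},\eps^{-z-1}\}\big)$\\
 & $z>2$ & $\Theta(m)+\tilde\Theta\big(kd\min\{k^{\frac{z-1}{z+1}}\eps^{-2},\eps^{-z-1}\}+\min\{km,kd\eps^{-z}\}\big)$\\ \hline
 & $1\le z<2$ & $\Theta(m+kd\eps^{-2})$\\
Doubling & $z=2$ & $\Theta\big(m+kd\eps^{-2}\log\min\{2k,1/\eps\}+\min\{km,kd\eps^{-2}\log(1/\eps)\}\big)$\\
 & $z>2$ & $\Theta(m)+\tilde\Theta\big(\min\{k^{2-2/z}d\eps^{-2}+km,\;kd\eps^{-z}\}\big)$\\ \hline
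\end{tabular}
\caption{Special cases of Theorems~\ref{thm:vc} and~\ref{thm:dbl}; the theorems also give the factors hidden by $\tilde\Theta$. Earlier upper bounds were $O(m)+\tilde O(kd\eps^{-2z})$~\cite{HJLW26} and the vanilla size plus $O(km/\eps)$ or, up to logarithmic factors, plus $m\eps^{-2z}$~\cite{JL25}. Earlier lower bounds were $\Omega(m)$~\cite{HJLW23} and the vanilla ones~\cite{CLSS22,HHLX26}.}
\label{tab}
\end{table}

Table~\ref{tab} lists special cases. We write $Q$ for $Q_{\VC}$ or $Q_{\DD}$, according to the setting.

\paragraph{Vanilla coresets.}
Taking $m=0$ shows that $\Theta(Q)$ is the optimal vanilla size. In doubling metrics this removes the logarithmic gaps from~\cite{CSS21,CLSS22,HHLX26}. In the VC case with $z>1$ it also settles the polynomial factors. For instance, $k$-means needs $\tilde\Theta(\min\{k^{4/3}d\eps^{-2},kd\eps^{-3}\})$ points, polynomially more than in doubling metrics.

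\paragraph{The cost of outliers.}
For $z<2$ we have $T\lesssim Q$, so the optimal size is $\Theta(m+Q)$. For $z=2$ it is $O(m+Q\log(1/\eps))$. For $z>2$, take $k=\lceil\eps^{1-z/2}\rceil$ and $m=\lceil d\eps^{-z}\rceil$. Then $Q=O(m)$, yet $\Omega(km)$ points are needed. So the question of~\cite{HJLW26} has a positive answer, up to logarithmic factors, exactly for $z\le2$.

\paragraph{What remains open.}
Like the lower bounds of~\cite{CLSS22,HHLX26}, ours need $d\gtrsim\log(1/\eps)$. For smaller $d$ our upper bounds still hold, but we do not determine the optimal size.

\subsection{Other related work}

\paragraph{Capacitated clustering.}
Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW26} analyze capacitated coresets through linear programming duality. Building on this, Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} obtain capacitated coresets of size $\tilde O(kd(\eps^{-2}+\eps^{-z}))$ when the doubling dimension, or the pseudo-dimension of the distance functions, is $d$. Up to logarithmic factors this equals $Q_{\DD}+T$. Theorem~\ref{thm:vc}(ii) shows that their $k$-means bound fails if one assumes only that balls have VC dimension $d$.

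\paragraph{Special datasets.}
The term $m$ can be avoided under assumptions on the data~\cite{FHY25}. We consider only the worst case.

\subsection{Paper organization}

Section~\ref{sec:pre} collects definitions and tools, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:alg} gives the algorithm and states two key lemmata, from which Section~\ref{sec:main} derives the upper bounds. Sections~\ref{sec:vc} and~\ref{sec:dbl} prove the lemmata for VC and doubling instances. Appendix~\ref{sec:lb} proves the lower bounds.

\section{Preliminaries}\label{sec:pre}

Datasets are finite multisets, and distances can be evaluated in constant time. Center sets are nonempty and have at most $k$ points.\footnote{Requiring exactly $k$ centers would not change the results: in the lower bounds, pad the center sets with remote points placed on a line.} Let $B(C,u)=\{x:\dist(x,C)\le u\}$. The \emph{VC dimension} of $M$ is that of its family of balls. Its \emph{doubling dimension} is at most $d$ if each ball is covered by $2^d$ balls of half the radius.

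\paragraph{Weighted sets.}
We treat a weighted set as a measure $\nu$ and write $\nu f=\sum_x\nu(x)f(x)$. The quantity $\cost^{(t)}(\nu,C)$ is the cost left after deleting the $t$ units of weight farthest from $C$. It is $0$ if the total weight is at most $t$.

\begin{definition}[Robust coreset]
A weighted subset $D$ of $X$ is an \emph{$(\eps,m)$-robust coreset} if $|\cost^{(t)}(D,C)-\cost^{(t)}(X,C)|\le\eps\cost^{(t)}(X,C)$ for all center sets $C$ and all $t=0,\dots,m$.
\end{definition}

\begin{fact}[Duality]\label{fact:dual}
$\cost^{(t)}(\nu,C)=\sup_{\theta>0}\big(\nu\min\{\dist^z(\cdot,C),\theta\}-t\theta\big)$.
\end{fact}
\begin{proof}
The function $\phi(y)=\nu\{\dist^z(\cdot,C)>y\}-t$ is nonincreasing. The left side is $\int_0^\infty\phi^+$ and the right side is $\sup_\theta\int_0^\theta\phi$.
\end{proof}

\paragraph{The size parameters.}
Throughout, $V=kd\log(2k)$.

\begin{fact}\label{fact:par}
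\begin{enumerate}[label=(\alph*),nosep]
\item $\log(2R_{\VC})\asymp\min\{\log 2k,\log(1/\eps)\}$. If $R_{\VC}<1/\eps$, then $Q_{\VC}\asymp Vk/(\eps R_{\VC})^2$.
\item $Q_{\VC}\gtrsim V\eps^{-2}(1+R_{\DD}^{z-2})\gtrsim Q_{\DD}$.
\item $T\lesssim Q_{\DD}$ if $z<2$ or $k\gtrsim\eps^{-z}$. Always $V\eps^{-z}\lesssim Q_{\VC}+T$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (a) and the first claim of (c) follow from the definitions. For (b), if $R_{\VC}=1/\eps$ then $R_{\DD}^{z-2}\le R_{\VC}^{z-1}$. Otherwise $R_{\DD}^{z-2}\le k/R_{\DD}^2\le k/R_{\VC}^2$, and (a) applies. The last claim follows from (b) if $k\ge\eps^{-z}$, and from $\log 2k\lesssim\log(1/\eps)$ if not.
\end{proof}

\paragraph{Rademacher averages.}
Vectors are indexed by a finite set $S$, the norm $\|\cdot\|$ is Euclidean, and $\sigma$ is a vector of independent random signs. For a bounded family $\cF$ of vectors, $\cN(\cF,r)$ is the least number of balls of radius $r$ covering it, and $\Rad(\cF)=\E\sup_{v\in\cF}\ip\sigma v$. The average $\Rad$ is invariant under translation and negation. Hence $\E\sup_{\cF}|\ip\sigma v|\le2\Rad(\cF)+\|v_0\|$ for any $v_0\in\cF$.

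\begin{fact}\label{fact:rad}
\begin{enumerate}[label=(\alph*),nosep]
\item The coordinatewise minima of $v\in\cF$ and $v'\in\cF'$ have Rademacher average at most $\Rad(\cF)+\Rad(\cF')$.
\item Let $Z_1,\dots,Z_N\ge0$ be functions of $\sigma$ with means at most $\zeta$. If flipping $\sigma_x$ changes $Z_j$ by at most $o_{jx}$, and $\sum_xo_{jx}^2\lesssim1$ for each $j$, then $\E\max_jZ_j^2\lesssim\zeta^2+\log(2N)$.
\end{enumerate}
\end{fact}
Part (a) follows from $2\min\{a,b\}=a+b-|a-b|$ and the contraction principle~\cite[Theorem~4.12]{LT91}. Part (b) follows from McDiarmid's inequality and a union bound. The next lemma is a standard form of chaining.

\begin{lemma}[Normalized chaining]\label{lem:chain}
Suppose that $\log\cN(\cF,\alpha W)\le H_0+H_1\log(1/\alpha)$ for all $\alpha\in(0,1]$, where $H_0\ge H_1\ge1$. For every $\delta\in(0,1]$,
\[
\Xi=\sup_{v\in\cF}\frac{|\ip\sigma v|}{\|v\|+\delta W}\qquad\text{satisfies}\qquad\E\Xi^2\lesssim H_0+H_1\log(1/\delta).
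\]
In particular, if $\|v\|\lesssim W$ on $\cF$, then $\E\sup_{\cF}|\ip\sigma v|\lesssim W\sqrt{H_0}$.
\end{lemma}
\begin{proof}
Put $H=H_0+H_1\log(1/\delta)$, and let $v_j$ approximate $v$ in a smallest $2^{-j}\delta W$-cover. Then $\|v_0\|\le\|v\|+\delta W$ and $\|v_j-v_{j-1}\|\le3\cdot2^{-j}\delta W$. Hence $\Xi\le3\sum_{j\ge0}2^{-j}Z_j$, where $Z_j$ is the maximum of $|\ip\sigma e|$ over at most $4^{H+jH_1}$ unit vectors $e$. Finally $\E Z_j^2\lesssim H+jH_1$.
\end{proof}

\begin{fact}[Covers]\label{fact:cover}
Let $\alpha\in(0,1]$.
\begin{enumerate}[label=(\alph*),nosep]
\item Let $\phi_x:\mathbb R\to\mathbb R$ be nondecreasing with oscillation at most $o_x$. The curve $\cF=\{(\phi_x(y))_x:y\in\mathbb R\}$ has $\log\cN(\cF,\alpha\|o\|)\lesssim\log(2/\alpha)$, and so $\Rad(\cF)\lesssim\|o\|$.
\item Let $S$ lie in a space of VC dimension at most $d$ and let $w\in\mathbb R^S$. The family $\cF=\{w\one_{B(C,u)}:|C|\le k',\,u\ge0\}$ has $\log\cN(\cF,\alpha\|w\|)\lesssim k'd\log(2k'/\alpha)$, and so $\Rad(\cF)\lesssim\|w\|\sqrt{k'd\log 2k'}$.
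\end{enumerate}
\end{fact}
\begin{proof}
(a) The function $g(y)=\sum_xo_x\phi_x(y)$ has oscillation at most $\|o\|^2$, and $\|\phi(y)-\phi(y')\|^2\le|g(y)-g(y')|$. Cut its range into $\lceil\alpha^{-2}\rceil$ equal pieces.

(b) By Haussler's theorem~\cite{Hau95}, a set system of VC dimension $d$ has a $\beta$-cover of size at most $e(d+1)(2e/\beta)^d$ in $L^1$ of any probability measure. Apply it to each ball, with the measure proportional to $w^2$ and $\beta=\alpha^2/k'$.
\end{proof}

We also use the Sauer--Shelah lemma: a set system of VC dimension at most $d$ has at most $(eN/d)^d$ traces on $N\ge d$ points.

\section{Technical overview}\label{sec:overview}

\paragraph{Review of prior results.}
The algorithm of~\cite{HJLW26} cuts the data into polylogarithmically many layers of equal radius. In each layer it preserves the weight of every cluster, and it treats the clusters that straddle the outlier threshold with an additive range space approximation. That approximation must have error $\eps^z$, which causes the factor $\eps^{-2z}$.

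In Euclidean space, \cite{HLW26} replaces this step by Fact~\ref{fact:dual}. Clusters that are mostly inliers obey a vanilla-type bound. For the other clusters, the slack allowed by the factor $1+\eps$ turns into a negative term after symmetrization. We follow this outline. We sample in pairs that preserve cluster weights exactly, a variant of the two-point summaries of~\cite{HHLX26} and the balanced pairs of~\cite{PSS26}. To avoid logarithmic losses, we do not cut the data into layers, and the new work lies in handling all scales at once.

\paragraph{VC dimension.}
We write distances as integrals of ball indicators, as in~\cite{HJLW23,CDRSS25}. The difficulty is that a union of $k$ balls may be charged at each of arbitrarily many scales. However, the choice of a center matters only near the scale of its distance to the approximate solution: at smaller scales it is too far away, and at larger scales its effect decays geometrically. We record these scales coarsely in a \emph{type}, so that each center is paid for once. Clusters far from the centers are treated one at a time, and balancing the two estimates gives $R_{\VC}$.

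\paragraph{Doubling dimension.}
Here one covering lemma does the work. A random subsample shows that the normalized distance vectors have entropy $O(kd\log(2/\alpha))$, whatever the number of points or scales.

\paragraph{Lower bounds.}
As in~\cite{HHLX26}, a center moves slightly closer to selected blocks of a distant cluster, and four-wise independence exposes the missing points. In the VC case we place about $R\log R$ such gadgets at distances that lie in disjoint intervals. One center can then make an independent choice in every gadget, while each ball sees only one of the choices. The remaining logarithms come from a sparse random family of selections, in the spirit of~\cite{KPW92,EA07}. For the term $\min\{km,T\}$, the unselected points are discarded as outliers, as in~\cite{HLW26}.

\section{Coreset Construction}\label{sec:alg}

Let $A=\{a_1,\dots,a_k\}$ be a constant-factor approximate solution.\footnote{A solution with $O(k)$ centers and $O(m)$ outliers also works: run the algorithm with these larger parameters. The proof uses only that $\Phi\lesssim\cost^{(t)}(X,C)$ for the original $t$ and $C$.} Write $r_x=\dist(x,A)$ and $\Phi=\cost^{(m)}(X,A)$. If $\Phi=0$, then $X$ occupies at most $m+k$ locations, so we assume $\Phi>0$. In Algorithm~\ref{alg}, to \emph{keep} a point is to add it to $D$ with weight $1$.

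\begin{algorithm}[ht]
\caption{$\mathrm{Coreset}(X,A,k,m,\eps)$}\label{alg}
\begin{algorithmic}[1]
\STATE keep the $2m$ points farthest from $A$; split the rest into clusters $X_i$ by nearest $a_i$; $n_i\gets|X_i|$
\STATE keep the clusters with $n_i\le m/k$; call the others \emph{small} if $n_i<2m$ and \emph{large} otherwise
\STATE if $km\le T$, keep the small clusters and set $s\gets\lceil Q\rceil$; otherwise set $s\gets\lceil Q+T\rceil$
\FOR{each cluster $X_i$ that was not kept}
\STATE define $\Delta_i$ by $n_i\Delta_i^z=\Phi/k+\sum_{x\in X_i}r_x^z$, and set $s_i\gets\lceil sn_i\Delta_i^z/\Phi\rceil$
\STATE the \emph{core} is $\{x\in X_i:r_x\le2\Delta_i\}$; let $\Phi_i'$ be the sum of $r_x^z$ over the rest of $X_i$
\FOR{$s_i$ independent rounds}
\STATE draw $x$ outside the core with probability $r_x^z/\Phi_i'$ and add it to $D$ with weight $\omega=\Phi_i'/(s_ir_x^z)$ (if $\Phi'_i=0$, add nothing and set $\omega=0$)
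\STATE independently draw $y$ uniformly from the core and add it to $D$ with weight $n_i/s_i-\omega$
\ENDFOR
\ENDFOR
\RETURN $D$
\end{algorithmic}
\end{algorithm}

From now on, ``cluster'' means a cluster that was not kept. Let $\mu$ be the counting measure on the clusters and $\nu$ the sampled measure. For $x\in X_i$, the \emph{radius} $\rho_x$ is the least power of two that is at least $\max\{r_x,2\Delta_i\}$. Put $\eta=4^z\Phi/s$.

\begin{lemma}[Properties of the sample]\label{lem:sample}
\begin{enumerate}[label=(\roman*),nosep]
\item $\E\nu=\mu$ and $\nu(X_i)=n_i$. Both $\mu$ and $\nu$ give the core of $X_i$ weight at least $n_i/2$.
\item There are at most $3s$ rounds. The weight $w_x$ of a draw $x\in X_i$ satisfies $0\le w_x\le kn_i/s$ and $w_x\rho_x^z\le\eta$. Moreover $\mu\rho^z\lesssim\Phi$ and $\nu\rho^z\lesssim\Phi$.
\item The radii of the points in small clusters are within a factor $O(k)$ of each other.
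\end{enumerate}
\end{lemma}
\begin{proof}
At most $n_i/2$ points lie outside the core, and $\omega\le n_i/(2s_i)$. The expectation of $s_i\omega$ is the number of points outside the core. These facts give (i). Part (ii) follows from $\sum_in_i\Delta_i^z\le2\Phi$, $s\ge k$ and $s_i\ge sn_i\Delta_i^z/\Phi\ge s/k$. For (iii), $m$ of the points kept in Line~1 are counted in $\Phi$, so all remaining points have $r_x^z\le\Phi/m$. Thus a small cluster has $\Phi/(2km)\le\Delta_i^z\le2\Phi/m$.
\end{proof}

A \emph{query} $(C,\tau,I)$ consists of a center set, a threshold $\tau>0$ and a set of cluster indices. We write
\[
X_I=\bigcup_{i\in I}X_i,\qquad b_i=\dist(a_i,C),\qquad K=\Phi+\sum_{i\in I}n_ib_i^z.
\]
The first key lemma is a truncated form of the indexed-subset cost approximation of~\cite{HJLW26}.

\begin{lemma}[Truncated cost approximation]\label{lem:A}
Let $g=\one_{X_I}\min\{\dist(\cdot,C),\tau\}^z$. Then $\E\sup|\nu g-\mu g|/K\lesssim\eps$, where the supremum is over all queries.
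\end{lemma}

The second concerns clusters that may consist mostly of outliers. For $\xi\in[\eps,1/4]$, call a query \emph{$\xi$-admissible} if $I$ contains only small clusters and
\begin{equation}\label{eq:adm}
\dist(x,C)\ge(1+\xi)\tau-2\rho_x\qquad\text{for all }x\in X_I.
\end{equation}

\begin{lemma}[Threshold approximation]\label{lem:B}
Let $h=\one_{X_I}(\tau^z-\dist^z(\cdot,C))^+$ and $\bar h=\min\{h,\xi\tau^z\}$. Then $\E\sup\big(|\nu h-\mu h|-\nu\bar h-\mu\bar h\big)\lesssim\xi\Phi$, where the supremum is over $\xi$-admissible queries.
\end{lemma}

Lemma~\ref{lem:B} is trivial if there are no small clusters, so in its proof we may assume $s=\lceil Q+T\rceil$.

\paragraph{Symmetrization.}
Write $\nu=\sum_j\nu_j$ with one term per round, and let $\nu'$ be an independent copy. Swapping $\nu_j$ and $\nu_j'$ does not change $\nu+\nu'$. So Jensen's inequality gives, for any family of pairs of functions $(f,\bar f)$,
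\[
\E\sup\big(|\nu f-\mu f|-\nu\bar f-\mu\bar f\big)\le2\,\E\sup\Big(\Big|\sum_j\sigma_j\nu_jf\Big|-\nu\bar f\Big).
\]
We separate the two draws of each round by the triangle inequality and condition on the sample. It then suffices to consider a \emph{fixed} list $S$ of at most $3s$ points, with independent signs, whose weights obey Lemma~\ref{lem:sample}(ii) and $w(S\cap X_i)\le n_i$.

For Lemma~\ref{lem:A}, we may first subtract a constant from $g$ on each cluster, because $\nu(X_i)=\mu(X_i)$. For $x\in S\cap X_i$ and $i\in I$, put
\[
v_x=w_x\big(\min\{\dist(x,C),\tau\}^z-\min\{b_i,\tau\}^z\big),\qquad u_x=b_i+\rho_x,
\]
and put $v_x=0$ outside $X_I$. Since $|\dist(x,C)-b_i|\le\rho_x$,
\begin{equation}\label{eq:basic}
|v_x|\le zw_x\rho_xu_x^{z-1},\qquad\sum_{x\in S\cap X_I}w_xu_x^z\lesssim K.
\end{equation}
The two lemmata are thus reduced to
\begin{gather}
\E_\sigma\sup|\ip\sigma v|/K\lesssim\eps,\label{eq:goalA}\\
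\E_\sigma\sup\big(|\ip\sigma{wh}|-\ip w{\bar h}\big)\lesssim\xi\Phi.\label{eq:goalB}
\end{gather}

\section{Proofs of Main Theorems: Upper Bounds}\label{sec:main}

\begin{proof}[Proof of part (i) of Theorems~\ref{thm:vc} and~\ref{thm:dbl}]
Algorithm~\ref{alg} outputs $O(m+Q+\min\{km,T\})$ points. It runs in $O(nk)$ time, since we may return $X$ when $s\ge n$. We show that the error is $O(\eps)$ for small $\eps$; rescaling $\eps$ changes the size by a constant factor.

By Markov's inequality, there is a constant $c_1\ge1$ such that, with probability $0.95$, all queries satisfy $|\nu g-\mu g|\le c_1\eps K$. Put $\xi=2^{z+1}c_1\eps$ and $\kappa=3z8^z\xi$. The supremum in Lemma~\ref{lem:B} is nonnegative (take $I=\emptyset$), so it is $O(\eps\Phi)$ with probability $0.95$. Assume both events.

Fix $C$ and $\theta=\tau_0^z>0$, and write $f=\dist^z(\cdot,C)$. Let $(\lambda,\lambda')$ be either $(\mu,\nu)$ or $(\nu,\mu)$. We claim that
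\begin{equation}\label{eq:claim}
\lambda\min\{f,\theta\}\le\lambda'\min\{(1+\kappa)f,\theta\}+O(\eps)\Big(\Phi+\sum_{i\text{ large}}n_ib_i^z\Big).
\end{equation}
Let $I_2$ consist of the small clusters with $b_i+2\Delta_i>(1-\xi)\tau_0$, and let $I_1$ consist of all other clusters. We prove \eqref{eq:claim} on $X_{I_1}$ and on $X_{I_2}$ separately.

\emph{Clusters in $I_1$.} The query $(C,\tau_0,I_1)$ shows that replacing $\lambda$ by $\lambda'$ costs at most $c_1\eps(\Phi+\sum_{i\in I_1}n_ib_i^z)$. Let $i\in I_1$ be small. On its core, $f\le(1-\xi)\theta$ and $f\ge2^{-z}b_i^z-(2\Delta_i)^z$. The first bound gives $\min\{(1+\kappa)f,\theta\}\ge\min\{f,\theta\}+\xi f$ there. The core has weight at least $n_i/2$, so the factor $1+\kappa$ adds at least $c_1\eps n_ib_i^z-O(\eps n_i\Delta_i^z)$ to the right side of \eqref{eq:claim}. This pays for the term of cluster $i$.

\emph{Clusters in $I_2$.} Every $x\in X_{I_2}$ has $\dist(x,C)\ge(1-\xi)\tau_0-2\rho_x$. Hence $\theta\le8^z(f+\rho^z)$ on $X_{I_2}$, and the query $(C,\tau,I_2)$ with $\tau=(1-2\xi)\tau_0$ is $\xi$-admissible. On $X_{I_2}$ we have $h+\bar h\le(\theta-f)^+$, because $(1+\xi)\tau^z\le\theta$. We also have
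\[
h-\bar h=\big((1-\xi)\tau^z-f\big)^+\ge\big((1-3z\xi)\theta-f\big)^+\ge\big(\theta-(1+\kappa)f\big)^+-\kappa\rho^z.
\]
By the second event, $\lambda'(h-\bar h)\le\lambda(h+\bar h)+O(\eps\Phi)$. So, on $X_{I_2}$,
\[
\lambda'\big(\theta-(1+\kappa)f\big)^+\le\lambda(\theta-f)^++O(\eps\Phi).
\]
Since $\min\{y,\theta\}=\theta-(\theta-y)^+$ and $\lambda(X_{I_2})=\lambda'(X_{I_2})$, this proves \eqref{eq:claim}.

Now let $t\le m$. At least half of each large cluster survives the removal of $t$ points from $X$, and $b_i^z\lesssim f(x)+r_x^z$ for $x\in X_i$. Together with $\Phi\lesssim\cost^{(t)}(X,C)$, this bounds the error term in \eqref{eq:claim} by $O(\eps)\cost^{(t)}(X,C)$. Add the kept points to both sides, subtract $t\theta$, and take the supremum over $\theta$. By Fact~\ref{fact:dual}, each of $\cost^{(t)}(X,C)$ and $\cost^{(t)}(D,C)$ is at most $1+\kappa$ times the other, plus $O(\eps)\cost^{(t)}(X,C)$.
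\end{proof}

\section{Proofs of Lemmata~\ref{lem:A} and~\ref{lem:B}: VC Instances}\label{sec:vc}

\subsection{Truncated cost approximation}

We prove \eqref{eq:goalA}. Let $\Lambda=2R_{\VC}\in[2,2k]$. A point $x\in S\cap X_i$ with $i\in I$ is \emph{near} if $b_i\le\Lambda\rho_x$, and \emph{far} otherwise.

\paragraph{Far points.}
If $R_{\VC}=1/\eps$, they contribute $O(\eps K)$ by \eqref{eq:basic}. Otherwise, write
\[
v_x=w_x\int zu^{z-1}\big(\one[\dist(x,C)>u]-\one[b_i>u]\big)\,du,
\]
where $u\le\tau$ and $|u-b_i|\le b_i/\Lambda$. The far points of $X_i$ form a prefix of $S\cap X_i$ in the order of increasing radius. So they contribute $O(b_i^z/\Lambda)Z_i$, where $Z_i$ is the supremum of $|\ip\sigma{w\one_U}|$ over all intersections $U$ of such a prefix with a union of $k$ balls or its complement. We have $\|w\one_{X_i}\|\le n_i\sqrt{k/s}$. Fact~\ref{fact:cover}, Lemma~\ref{lem:chain} and Fact~\ref{fact:rad}(b) give $\E\max_iZ_i/n_i\lesssim\sqrt{Vk/s}$. The far points therefore contribute $O(\sqrt{Vk/s}/\Lambda)$ to \eqref{eq:goalA}, which is $O(\eps)$ by Fact~\ref{fact:par}(a).

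\paragraph{Stages and types.}
Place the points of $S$ at positions $j/(|S|+1)$, $1\le j\le|S|$, in order of increasing radius. The \emph{mark} of a number $y\ge0$ is the position $(j+\frac12)/(|S|+1)$, where $j$ points have radius less than $y$. Thus the points to the right of the mark are those of radius at least $y$. A query has at most $2k$ marks: that of $b_i/\Lambda$ for each $i\in I$, and that of $\dist(c,A)/(2\Lambda)$ for each $c\in C$.

A \emph{$q$-interval} is a half-open dyadic interval of length $2^{-q}$. Let $q_0=\lceil\log(k\Lambda^z)\rceil\asymp\log 2k$. The \emph{stage} of a point is the least $q\ge q_0$ such that its $q$-interval contains no mark. Let $E_q$ be the set of near points of stage $q$. A $q$-interval that contains both a point and a mark contains $O(s2^{-q})$ points, so
\begin{equation}\label{eq:stage}
|E_q|\lesssim ks2^{-q}\qquad(q>q_0).
\end{equation}

Fix $q\ge q_0$. For the mark of $i$ (or of $c$), let $\hat\rho_i$ (or $\hat\rho_c$) be the radius of the first point to the right of its $q$-interval. If there is no such point, the cluster or center plays no role below and is ignored. Note that $b_i\le\Lambda\hat\rho_i$ and $\dist(c,A)\le2\Lambda\hat\rho_c$. The \emph{$q$-type} of a query records:
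\begin{itemize}[nosep]
\item the set $I$ and the $q$-interval of every mark;
\item a nearest point of $A$ for every center;
\item the numbers $\tilde b_i=\hat\rho_i\lfloor b_i/\hat\rho_i\rfloor$.
\end{itemize}
There are $\exp(O(kq))$ such types, and the type determines $E_q$.

Let $x\in E_q\cap X_i$. It lies to the right of the mark of $i$ and outside its $q$-interval, so $\rho_x\ge\hat\rho_i$. Hence both $b_i$ and $\dist(x,C)$ lie in
\[
J_x=[(\tilde b_i-\rho_x)^+,\ \tilde u_x],\qquad\text{where }\tilde u_x=\tilde b_i+2\rho_x\le\min\{2u_x,\,2\Lambda\rho_x\}.
\]
If $c$ is a nearest center to $x$, then $\dist(c,A)\le b_i+2\rho_x\le2\Lambda\rho_x$. The same reasoning then gives
\begin{equation}\label{eq:nearest}
\hat\rho_c\le\rho_x.
\end{equation}

\begin{lemma}[One type]\label{lem:type}
Fix a $q$-type and let $Y=\sum_{x\in E_q}w_x^2\rho_x\tilde u_x^{2z-1}$. Over the queries of this type,
$\E\sup|\ip\sigma{v\one_{E_q}}|\lesssim\sqrt{VY\log\Lambda}$.
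\end{lemma}
\begin{proof}
All vectors in this proof are indexed by $E_q$. Let $f_x(y)$ be $w_x$ times the $z$-th power of the point of $J_x$ nearest to $y$. This function is nondecreasing, and its oscillation $o_x$ satisfies $\|o\|^2\lesssim Y$. We have $|v_x|\le o_x$ and
\[
v_x=\min\{f_x(\dist(x,C)),f_x(\tau)\}-\min\{f_x(b_i),f_x(\tau)\}.
\]
By Fact~\ref{fact:cover}(a), the vectors $(f_x(\tau))_x$ have Rademacher average $O(\sqrt Y)$. Applying the same fact in each cluster, the vectors $(f_x(b_i))_x$ have average $O(\sum_i\|o\one_{X_i}\|)=O(\sqrt{kY})$. By Fact~\ref{fact:rad}(a), it remains to treat $(f_x(\dist(x,C)))_x$.

For integers $j$ and $l$, let $P_j=\{x\in E_q:\Lambda^j\le\rho_x<\Lambda^{j+1}\}$ and $C_l=\{c\in C:\Lambda^l\le\hat\rho_c<\Lambda^{l+1}\}$. Let $Y_j$ be the part of $Y$ contributed by $P_j$. The type determines $k_l=|C_l|$ and the set $A_l\subseteq A$ of points recorded for $C_l$. For $x\in P_j$, \eqref{eq:nearest} gives $\dist(x,C)=\min_{l\le j}\dist(x,C_l)$. By Fact~\ref{fact:rad}(a), the average we need is at most $\sum_{l\le j}\Rad_{jl}$. Here $\Rad_{jl}$ is the average of the vectors $(f_x(\dist(x,C_l)))_{x\in P_j}$, and empty $C_l$ are omitted.

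We have $|\dist(x,C_l)-\dist(x,A_l)|\le2\Lambda^{l+2}$. Let $J_{xl}$ be the set of $u\in J_x$ within $2\Lambda^{l+2}$ of $\dist(x,A_l)$. Its length is at most $\min\{3\rho_x,4\Lambda^{l+2}\}\lesssim2^{l-j}\rho_x$. Up to a term fixed by the type,
\[
f_x(\dist(x,C_l))=w_x\int_{J_{xl}}zu^{z-1}\one[\dist(x,C_l)>u]\,du.
\]
Apply Fact~\ref{fact:cover}(b) for each $u$, and then Cauchy--Schwarz:
\begin{align*}
\Rad_{jl}&\lesssim\sqrt{k_ld\log 2k}\int_0^{2\Lambda^{j+2}}u^{z-1}\Big(\sum_{x\in P_j:\,u\in J_{xl}}w_x^2\Big)^{1/2}du\\
&\le\sqrt{k_ld\log 2k}\,\Big(\int_0^{2\Lambda^{j+2}}\frac{du}{u+\Lambda^j}\Big)^{1/2}\Big(\sum_{x\in P_j}w_x^2\int_{J_{xl}}(u+\Lambda^j)u^{2z-2}\,du\Big)^{1/2}\\
&\lesssim\sqrt{d\log 2k\,\log\Lambda}\;2^{(l-j)/2}\sqrt{k_lY_j}.
\end{align*}
The last step uses $u+\Lambda^j\le2\tilde u_x$ on $J_x$. One more application of Cauchy--Schwarz gives $\sum_{l\le j}2^{(l-j)/2}\sqrt{k_lY_j}\lesssim\sqrt{kY}$.
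\end{proof}

\paragraph{Summing over stages.}
Let $\Xi_q$ be the supremum of $|\ip\sigma{v\one_{E_q}}|/\sqrt Y$ over all queries with $Y>0$. Lemma~\ref{lem:type} and Fact~\ref{fact:rad}(b) give $\E\Xi_q\lesssim\sqrt{V\log\Lambda+kq}$. Moreover, every query satisfies
\[
Y\lesssim2^{q_0-q}\Lambda^{z-1}K^2/s.
\]
For $q=q_0$, this follows from $w_x\rho_x\tilde u_x^{z-1}\le\eta(2\Lambda)^{z-1}$ and \eqref{eq:basic}. For $q>q_0$, each term of $Y$ is $O(\eta^2\Lambda^{2z-1})$, and we use \eqref{eq:stage} and $k\Lambda^z\le2^{q_0}$. So the near points contribute to \eqref{eq:goalA} at most a constant times
\[
\sum_{q\ge q_0}2^{(q_0-q)/2}\sqrt{\frac{(V\log\Lambda+kq)\Lambda^{z-1}}s}\lesssim\sqrt{\frac{V\Lambda^{z-1}\log\Lambda}s}\lesssim\eps.
\]
This proves Lemma~\ref{lem:A} for VC instances.\qed

\subsection{Threshold approximation}

We prove \eqref{eq:goalB}, discarding the points of $S$ in large clusters. Points with $h=\bar h$ contribute at most $0$. So we restrict to $E=\{x\in S:h(x)>\xi\tau^z\}$, on which $\bar h=\xi\tau^z$. This set is the trace on $S\cap X_I$ of a union of $k$ balls.

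Let $\bar\tau\in[\tau,2\tau)$ be a power of two. Define the \emph{levels} $L_0=\{x:\rho_x\ge\bar\tau\}$ and $L_\ell=\{x:\rho_x=2^{-\ell}\bar\tau\}$ for $\ell\ge1$. By \eqref{eq:adm}, points of $E$ have $\rho_x>\xi\tau/2$, so only levels with $2^\ell<4/\xi$ meet $E$. On $L_\ell$ we have $w_x\tau^z\le2^{\ell z}\eta$. Hence
\begin{equation}\label{eq:var}
\big(2^{-\ell}\tau^z\|w\one_{E\cap L_\ell}\|\big)^2\le\eta\,2^{\ell(z-2)}\tau^zw(E\cap L_\ell).
\end{equation}
For $x\in E$ we have $h(x)=\int_0^\tau zu^{z-1}\one[\dist(x,C)\le u]\,du$. On $L_\ell$, \eqref{eq:adm} confines this integral to a common interval of length $O(2^{-\ell}\tau)$. Therefore
\begin{equation}\label{eq:level}
|\ip\sigma{wh\one_{E\cap L_\ell}}|\lesssim2^{-\ell}\tau^z\sup_u|\ip\sigma{w\one_{E\cap L_\ell\cap B(C,u)}}|.
\end{equation}

\paragraph{The case $z\ne2$.}
Fix $\ell$. By Lemma~\ref{lem:sample}(iii), $L_\ell$ is one of $O(\log 2k)$ sets as $\tau$ varies. So the vectors $w\one_{X_I\cap L_\ell\cap B(C,u)}/\|w\one_{L_\ell}\|$ have $\alpha$-covers of logarithmic size $O(V+kd\log(1/\alpha))$. Lemma~\ref{lem:chain} with $\delta=2^{-\ell z}$ gives a variable $\Xi_\ell$, with $\E\Xi_\ell^2\lesssim V+kd\ell$, such that the supremum in \eqref{eq:level} is at most
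\[
\Xi_\ell\big(\|w\one_{E\cap L_\ell}\|+2^{-\ell z}\|w\one_{L_\ell}\|\big).
\]
Subtract $\xi\tau^zw(E\cap L_\ell)$ from \eqref{eq:level}, and use \eqref{eq:var} and $ay-by^2\le a^2/(4b)$. Level $\ell$ then contributes at most a constant times $\eta2^{\ell(z-2)}\Xi_\ell^2/\xi+2^{-\ell}\eta\sqrt s\,\Xi_\ell$. The expectations sum to at most a constant times
\[
\frac{\Phi}{s\xi}\Big(V+\xi^{2-z}\big(V+kd\log(1/\xi)\big)\Big)+\Phi\sqrt{V/s}.
\]
This is $O(\xi\Phi)$, since $\xi\ge\eps$ and $s\gtrsim V\eps^{-2}+V\eps^{-z}+T$ by Fact~\ref{fact:par}.

\paragraph{The case $z=2$.}
Here all levels contribute comparably, so we pay for the choice of $E$ only once. For a fixed sequence $(E\cap L_\ell)_\ell$, put
\[
Z=\sum_\ell2^{-\ell}\sup_{C',u}|\ip\sigma{w\one_{E\cap L_\ell\cap B(C',u)}}|,\qquad\varsigma^2=\sum_\ell4^{-\ell}\|w\one_{E\cap L_\ell}\|^2.
\]
By \eqref{eq:var} and \eqref{eq:level}, the expression in \eqref{eq:goalB} is at most
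\[
O(\tau^2Z)-\xi\tau^4\varsigma^2/\eta\lesssim(\eta/\xi)(Z/\varsigma)^2.
\]
The number of nonempty levels is $O(\min\{\log 2k,\log(1/\xi)\})=O(\log\Lambda)$. So Fact~\ref{fact:cover}(b), Lemma~\ref{lem:chain} and Cauchy--Schwarz give $\E Z\lesssim\varsigma\sqrt{V\log\Lambda}$.

There are at most $2^k(3es/d)^{kd}$ sets $E$, and $s/d\le(2k/\eps)^{O(1)}$. All values of $\bar\tau$ below the smallest radius give the same levels, and only $O(\log(k/\eps))$ other values allow $E\ne\emptyset$. So there are $\exp(O(kd\log(2k/\eps)))$ sequences. By Fact~\ref{fact:rad}(b),
\[
\E\max(Z/\varsigma)^2\lesssim V\log\Lambda+kd\log(1/\eps)\lesssim\eps^2s.
\]
This proves Lemma~\ref{lem:B} for VC instances.\qed

\section{Proofs of Lemmata~\ref{lem:A} and~\ref{lem:B}: Doubling Instances}\label{sec:dbl}

\subsection{A cover that does not depend on the number of scales}

In the next proof, an approximate center is used only at scales above the one at which it was rounded, as in~\cite{HHLX26}. The random subsample, in the style of~\cite{CS89}, removes the dependence on $|S|$.

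\begin{lemma}[Covering normalized distances]\label{lem:net}
Let $S$ be a list of $N$ points in a space of doubling dimension at most $d$, with arbitrary numbers $\varrho_x>0$. The family $\cF$ of vectors $F_C=(\min\{\dist(x,C)/\varrho_x,1\})_{x\in S}$, $|C|\le k$, satisfies $\log\cN(\cF,3\alpha\sqrt N)\lesssim kd\log(2/\alpha)$ for $\alpha\in(0,1]$.
\end{lemma}
\begin{proof}
Order $S$ by increasing $\varrho$, breaking ties arbitrarily, and write $\preceq$ for this order. For each $x$, fix a set of at most $(2/\alpha)^d$ points that covers $B(x,\varrho_x)$ within distance $\alpha\varrho_x$. Let $S_0$ consist of $L=\lceil2k/\alpha^2\rceil$ independent uniform draws from $S$.

Fix $C$, and say that $c$ \emph{reaches} $x$ if $\dist(x,c)<\varrho_x$. Let $x(c)$ be the first point of $S_0$ that $c$ reaches, if there is one. Let $c'$ be a point of the cover of $B(x(c),\varrho_{x(c)})$ within $\alpha\varrho_{x(c)}$ of $c$. Define
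\[
\tilde F(y)=\min\big(\{1\}\cup\{\dist(y,c')/\varrho_y:c\in C,\ x(c)\preceq y\}\big).
\]
Call $y$ \emph{spoiled} if some $c\in C$ reaches $y$ but reaches no $x\in S_0$ with $x\preceq y$. Always $\tilde F(y)\ge F_C(y)-\alpha$. If $y$ is not spoiled, then also $\tilde F(y)\le F_C(y)+\alpha$.

The $j$-th point reached by $c$ is spoiled by $c$ with probability at most $e^{-jL/N}$. So the expected number of spoiled points is at most $kN/L\le\alpha^2N/2$. With probability at least $1/2$, therefore, $\|\tilde F-F_C\|\le\sqrt2\,\alpha\sqrt N$.

Take a maximal subfamily of $\cF$ with pairwise distances greater than $3\alpha\sqrt N$. Some $S_0$ works for at least half of its members, and these have distinct vectors $\tilde F$. Given $S_0$, the vector $\tilde F$ is determined by a set of at most $k$ pairs $(x(c),c')$. Hence the subfamily has at most $2(eL(2/\alpha)^d/k)^k$ members.
\end{proof}

\subsection{The two approximations}

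We treat \eqref{eq:goalA} and \eqref{eq:goalB} together at first. For \eqref{eq:goalA}, let $R_x=u_x/\rho_x$ and $R_{\max}=1/\eps$. By \eqref{eq:basic}, the points with $R_x>R_{\max}$ contribute $O(\eps K)$. For \eqref{eq:goalB}, let $v=wh$, $R_x=\max\{1,\tau/\rho_x\}$ and $R_{\max}=2/\xi$. By \eqref{eq:adm}, $h(x)=0$ when $R_x>R_{\max}$.

Let $\Lambda_\ell=2^{2^\ell}$. Cut $[1,R_{\max}]$ into \emph{bands}, namely its intersections with $[1,\Lambda_0],(\Lambda_0,\Lambda_1],\dots$ Let $E_\ell$ be the set of $x\in S\cap X_I$ with $R_x$ in band $\ell$.

\begin{lemma}[One band]\label{lem:band}
In both cases there are variables $\Xi_\ell$ with $\E\Xi_\ell^2\lesssim2^\ell kd$ such that every query satisfies
$|\ip\sigma{v\one_{E_\ell}}|\le\Xi_\ell\big(\|v\one_{E_\ell}\|+\eta\sqrt s/\Lambda_\ell\big)$.
\end{lemma}
\begin{proof}
Take $\varrho_x=\Lambda_\ell\rho_x$, and let $t_x=\min\{\tau/\varrho_x,1\}$ and $p_x=\min\{b_i/\varrho_x,1\}$ for $x\in X_i$. On $E_\ell$, the coordinate $v_x$ equals $w_x\varrho_x^z$ times
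\[
\min\{F_C(x),t_x\}^z-\min\{p_x,t_x\}^z\qquad\text{or}\qquad(t_x^z-F_C(x)^z)^+,
\]
respectively. Both expressions are bounded and $O(1)$-Lipschitz, and $w_x\varrho_x^z\le\eta\Lambda_\ell^z$.

On each cluster, $t$ and $p$ trace monotone curves, and $\one_{E_\ell}$ is the difference of the indicators of two prefixes in the order of radii. By Fact~\ref{fact:cover}(a), applied in each cluster, these vectors have $\alpha\sqrt s$-covers of logarithmic size $O(k\log(2/\alpha))$. Together with Lemma~\ref{lem:net}, the vectors $v\one_{E_\ell}$ have $\alpha W$-covers of logarithmic size $O(kd\log(2/\alpha))$, where $W=\eta\Lambda_\ell^z\sqrt s$. Apply Lemma~\ref{lem:chain} with $\delta=\Lambda_\ell^{-z-1}$.
\end{proof}

The terms $\Xi_\ell\eta\sqrt s/\Lambda_\ell$ have total expectation $O(\Phi\sqrt{kd/s})=O(\eps\Phi)$, which is acceptable in both cases. It remains to control $\Xi_\ell\|v\one_{E_\ell}\|$.

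\begin{proof}[Proof of Lemma~\ref{lem:A} (doubling instances)]
Let $c_x=w_xu_x^z$. Lemma~\ref{lem:sample}(ii) gives $c_x\le\eta R_x^z$ and $c_x\lesssim kn_ib_i^z/s+\eta$. Hence $c_x\lesssim(K/s)\min\{R_x^z,k\}$. Let $\psi_\ell$ be the supremum of $\min\{R^{z-2},kR^{-2}\}$ over band $\ell$. Since $|v_x|\lesssim c_x/R_x$, we get $\|v\one_{E_\ell}\|^2\lesssim(K/s)\psi_\ell\sum_{x\in E_\ell}c_x$. By Cauchy--Schwarz and \eqref{eq:basic},
\[
\E\sup\frac1K\sum_\ell\Xi_\ell\|v\one_{E_\ell}\|\lesssim\Big(\frac{kd}s\sum_\ell2^\ell\psi_\ell\Big)^{1/2}.
\]
If $z<2$, the sum on the right is $O(1)$. If $z\ge2$, then every $\psi_\ell$ is at most $R_{\DD}^{z-2}$. So band $0$ and the bands with $\Lambda_{\ell-1}\le R_{\DD}^2$ contribute $O(R_{\DD}^{z-2}\log 2R_{\DD})$. A later band is nonempty only if $R_{\DD}=k^{1/z}$, and then $\psi_\ell\le k/\Lambda_{\ell-1}^2\le R_{\DD}^{z-2}/\Lambda_{\ell-1}$. These bands contribute $O(R_{\DD}^{z-2})$. In all cases the right side is $O(\eps)$, because $s\ge Q_{\DD}$.
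\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:B} (doubling instances)]
By \eqref{eq:adm}, $h(x)\le2z\tau^z/R_x$. Together with $R_x\le2/\xi$, this gives $\bar h(x)\gtrsim\xi h(x)^2R_x^2/\tau^z$. Since $w_x\tau^z\le\eta R_x^z$, it follows that $w_x\bar h(x)\gtrsim\xi v_x^2R_x^{2-z}/\eta$. Now let $\psi_\ell$ be the supremum of $R^{z-2}$ over band $\ell$. Then
\[
\Xi_\ell\|v\one_{E_\ell}\|-\sum_{x\in E_\ell}w_x\bar h(x)\lesssim\eta\psi_\ell\Xi_\ell^2/\xi.
\]
Finally, $\sum_\ell2^\ell\psi_\ell\lesssim1+\xi^{2-z}\log(1/\xi)$ and $s\ge kd\eps^{-2}+T$. So the expectations sum to $O(\xi\Phi)$.
\end{proof}

\appendix
\section{Size Lower Bounds}\label{sec:lb}

We prove part (ii) of both theorems. It suffices to prove the bounds $m$, $Q$ and $\min\{km,T\}$ separately. We assume $\eps\le10^{-6}$ and $d\ge\log(1/\eps)$, and construct spaces of dimension $O(d)$. Dividing $d$ by a constant then gives the stated results. Notation in this appendix is local.

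The bound $m$ is from~\cite{HJLW23}. Take $m+1$ distinct points on a line. If $D$ omits $x$, then $\cost^{(m)}(X,\{x\})=0$ forces $D$ to have total weight at most $m$. But then $D$ also has cost $0$ at a center outside $X$, where $X$ has positive cost.

\subsection{Gadgets}

\begin{lemma}[Selectors]\label{lem:sel}
For integers $h\ge1$ and $n\ge400h$, there is a family $\mathcal P$ of at most $2n\cdot400^h$ subsets of $[n]$ of size $h$ such that:
\begin{enumerate}[label=(\roman*),nosep]
\item every subset of $[n]$ of size at least $n/200$ contains a member;
\item distinct members share fewer than $d'=O(1+h/\log(n/h))$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw $2n\cdot400^h$ independent uniform $h$-subsets. Each lies in a given set of size at least $n/200$ with probability at least $400^{-h}$. So (i) fails with probability at most $2^ne^{-2n}<1/2$. Two draws share at least $d'$ elements with probability at most $2^h(h/n)^{d'}$, and there are $(n/h)^22^{O(h)}$ pairs. For suitable $d'$, (ii) also fails with probability less than $1/2$.
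\end{proof}

By (ii), $\mathcal P$ has VC dimension at most $d'$. By (i), if $n\ge400ph$, then every set of size at least $n/100$ contains $p$ disjoint members.

A \emph{gadget} is a copy of $[g]\times[n]\times[b]$. Fixing the first coordinate gives a \emph{cluster}, and fixing the first two gives a \emph{block}. Let $\mathcal W$ be a multiset of $(2b)^{O(1)}$ subsets of $[b]$, closed under complement, whose uniformly random member has unbiased four-wise independent membership bits~\cite{ABI86}. The \emph{patterns} are the empty set and the sets $\{i\}\times P\times W$ with $P\in\mathcal P$ and $W\in\mathcal W$.

\begin{lemma}[Discrepancy]\label{lem:disc}
Let $n\ge400ph$, and let $y$ be a real function on a gadget with at most $gnb/4$ nonzero values. Then there are $p$ patterns in one cluster whose union $U$ satisfies $|\sum_{x\in U}(y_x-1)|\ge ph\sqrt b/4$.
\end{lemma}
\begin{proof}
Some cluster has at least $n/2$ blocks in which at least half of the values are zero. In such a block, $\sum(y_x-1)^2\ge b/2$. Let $\chi$ be the sign vector of a random $W\in\mathcal W$, and let $Z=\sum\chi_x(y_x-1)$. Four-wise independence gives $\E Z^4\le3(\E Z^2)^2$. By the Paley--Zygmund inequality, $|Z|\ge\sqrt b/2$ with probability at least $1/12$. In that event, the sum of $y_x-1$ over $W$ or over its complement has absolute value at least $\sqrt b/4$.

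By averaging, one $W$ achieves this bound in at least $n/48$ blocks, and with a common sign in at least $n/96$ of them. Choose $p$ disjoint members of $\mathcal P$ among these blocks.
\end{proof}

\subsection{Two metric spaces}

Fix an integer $R\ge2$ and take $J$ gadgets with scales $\rho_j\le1$. Distinct points of gadget $j$ are at distance $\rho_j$ if they share a cluster, and at distance $R\rho_j$ otherwise. Each point of gadget $j$ occurs $\lceil\rho_j^{-z}\rceil$ times in $X$. The space also contains candidate centers called \emph{probes}. A probe that \emph{has a pattern} in gadget $j$ is at distance $(R-1)\rho_j$ from the points of the pattern, and at distance $R\rho_j$ from the rest of the gadget.

\paragraph{The doubling space.}
All $\rho_j$ equal $1$. Each gadget has its own probes, one for each pattern. Identify them with distinct points of the grid $[R]^{d_0}$ under the $\ell_\infty$ distance, with $d_0$ as small as possible. Points or probes of gadgets $j\ne j'$ are at distance $2R|j-j'|$. Distances between the probes of one gadget lie in $[1,R-1]$, so this is a metric.

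A ball of radius less than $2R$ lies within one gadget and its probes. It is covered by $gnb+5^{d_0}$ balls of half the radius. For a larger ball, $O(1)$ balls suffice. Since there are at most $g|\mathcal P||\mathcal W|+1$ patterns, the doubling dimension is
\begin{equation}\label{eq:ddim}
O\big(h/\log R+\log(gnb)\big).
\end{equation}

\paragraph{The VC space.}
Let $\rho_j=(1-1/R)^{j-1}$, and require $R\rho_J\ge2$. The largest such $J$ is $\Theta(R\log R)$. Points of gadgets $j\ne j'$ are at distance $R\max\{\rho_j,\rho_{j'}\}$, so the data points form an ultrametric. There is one probe for every choice of a pattern in each gadget, and distinct probes are at distance $1$. The triangle inequality follows from $\rho_j\le1\le(R-1)\rho_{j'}$ for all $j,j'$.

\begin{lemma}\label{lem:vcdim}
This space has VC dimension $O(d'+\log(2Jgb))$.
\end{lemma}
\begin{proof}
It suffices to bound the size $q\ge d'$ of a shattered set that consists only of data points or only of probes.

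\emph{Data points.} Balls centered at data points form a laminar family, so they have at most $2q$ traces. The intervals $[(R-1)\rho_j,R\rho_j)$ are disjoint and consecutive. A ball around a probe, with radius in the $j$-th interval, contains all later gadgets, no earlier gadget, and one pattern of gadget $j$. Other radii give all data points or none. Fixing $j$, the cluster and $W$, and applying the Sauer--Shelah lemma to $\mathcal P$, we obtain
\[
2^q\le2q+2+J+Jg|\mathcal W|(eq/d')^{d'}.
\]

\emph{Probes.} Balls centered at probes have at most $q+2$ traces. A ball around a data point $x$ contains all probes, none, or exactly those whose pattern contains $x$. Fix the gadget, the cluster and the last coordinate of $x$. The trace is then determined by which of at most $q$ distinct members of $\mathcal P$ contain the block of $x$. At most $q^2d'$ blocks lie in two or more of these members. Hence
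\[
2^q\le q+2+Jgb(1+q+q^2d').
\]
Each of the two inequalities implies the claimed bound on $q$.
\end{proof}

\paragraph{Two center sets.}
In each gadget $j$, choose a cluster and $p$ patterns in it, with union $U_j$. Place one center at a data point of every other cluster. Obtain $C_0$ by adding probes with empty patterns, and $C_1$ by adding probes that have the chosen patterns. This takes at most $J(g-1+p)$ centers in the doubling space, and at most $J(g-1)+p$ in the VC space.

Outside the chosen clusters, each point has the same distance to $C_0$ and $C_1$, at most $\rho_j$. In a chosen cluster both distances are $R\rho_j$, except that the points of $U_j$ are at distance $(R-1)\rho_j$ from $C_1$.

\subsection{The vanilla term}

\begin{lemma}\label{lem:van}
Suppose that $g\le R^z$, $n=400ph$ and $b=\lfloor(10^5\eps R)^{-2}\rfloor\ge1$, and that $C_0$ and $C_1$ have at most $k$ centers. Then every $(\eps,0)$-robust coreset has more than $Jgnb/8$ points.
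\end{lemma}
\begin{proof}
Otherwise, at least $J/2$ gadgets contain at most $gnb/4$ coreset points each. Let $y_x$ be the coreset weight at $x$ divided by the multiplicity of $x$, and apply Lemma~\ref{lem:disc} to these gadgets. At least $J/4$ of the resulting sums have the same sign. Use those sets $U_j$, and use empty patterns in the other gadgets. The signed errors of the coreset at $C_0$ and $C_1$ then differ by
\[
\Big|\sum_j\lceil\rho_j^{-z}\rceil\rho_j^z\big(R^z-(R-1)^z\big)\sum_{x\in U_j}(y_x-1)\Big|\ge\frac{JphR^{z-1}\sqrt b}{16}.
\]
Both costs are at most $4JnbR^z$, so this difference is at most $3200\,\eps JphbR^z$. Hence $\eps R\sqrt b\ge1/51200$, contrary to the choice of $b$.
\end{proof}

\paragraph{Doubling dimension.}
Let $R=2$ or $R=\max\{2,\lfloor\min\{10^{-5}/\eps,R_{\DD}\}\rfloor\}$, and take
\[
g=p=\lceil(R/2)^z/2\rceil,\qquad J=\lfloor k/(2g-1)\rfloor\ge1,\qquad h=\lceil d\log R\rceil.
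\]
We have $\log(gnb)\lesssim\log(d/\eps)\lesssim d$, so the dimension \eqref{eq:ddim} is $O(d)$. Lemma~\ref{lem:van} gives $\Omega(kd\eps^{-2}R^{z-2}\log R)$. The two values of $R$ together give $\Omega(Q_{\DD})$.

\paragraph{VC dimension.}
Let $R=\max\{2,\lfloor\min\{10^{-5}/\eps,R_{\VC}\}\rfloor\}$, and let $J\asymp R\log R$ be as large as allowed. Then $JR^z\lesssim k$. Take
\[
g=\lceil cR^z\rceil,\qquad p=\lceil k/2\rceil,\qquad h=\lceil d\log 2k\rceil,
\]
with a constant $c>0$ so small that $J(g-1)\le k/2$. Since $n/h=400p$, we have $d'=O(d)$. Also $\log(2Jgb)\lesssim\log(1/\eps)$, so the dimension is $O(d)$ by Lemma~\ref{lem:vcdim}. Lemma~\ref{lem:van} gives
\[
\Omega\big(R\log R\cdot R^z\cdot kd\log 2k\cdot(\eps R)^{-2}\big)=\Omega(Q_{\VC}).
\]

\subsection{The outlier term}

Let $R=\lfloor1/(5\eps)\rfloor$. If $k>R^z/800$, then $T\lesssim Q$ by Fact~\ref{fact:par}. If $k\le R^z/800$ and $m<800k$, then $R_{\DD}=k^{1/z}$ and $km\lesssim k^2\le Q_{\DD}\lesssim Q$. In these cases the vanilla bound suffices. So assume $k\le R^z/800$ and $m\ge800k$. In either space, take
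\[
J=b=1,\qquad g=p=\lceil k/2\rceil,\qquad n=\min\{m,\lfloor dR^z\log R\rfloor\},\qquad h=\lceil n/R^z\rceil.
\]
Then $n\ge800k$, so $ph\le k+kn/R^z\le n/400$. Also $h\lesssim d\log R$, and either $h=1$ or $n/h\ge R^z/2$, so $d'=O(d)$. By \eqref{eq:ddim} and Lemma~\ref{lem:vcdim}, the relevant dimension is $O(d)$.

Suppose that a robust coreset $D$ has at most $gn/2$ points. It misses at least half of some cluster. So there are $p$ disjoint patterns in that cluster whose union $U$ has $ph$ points and is disjoint from $D$. Let $t=n-ph\le m$.

Every point of $D$ has the same distance to $C_0$ and $C_1$, so $\cost^{(t)}(D,C_0)=\cost^{(t)}(D,C_1)$. On the other hand,
\[
\cost^{(t)}(X,C_0)=B+phR^z,\qquad\cost^{(t)}(X,C_1)=B+ph(R-1)^z,
\]
where $B\le gn\le phR^z$ is the cost of the other clusters. These two values differ by at least $phR^{z-1}$, while the coreset guarantee allows a difference of at most $4\eps phR^z<phR^{z-1}$. Hence $D$ has more than $gn/2=\Omega(\min\{km,T\})$ points. This completes the proof of Theorems~\ref{thm:vc} and~\ref{thm:dbl}.\qed

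\end{document}
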